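# The exact $L^p$ range of the low-energy wave operators for $(-\Delta)^m+V$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every order $m$, every dimension $n$, every type of zero-energy singularity and every $p\in[1,\infty]$, we give a necessary and sufficient condition for the low-energy wave operators of $(-\Delta)^m+V$ to be bounded on $L^p(\mathbb R^n)$. They are always of weak type $(1,1)$. We prove the expected failure of both endpoint bounds at a regular threshold when $n\le 2m$. For $\Delta^2+V$ the classification is entirely in terms of zero-energy solutions. We also construct a sixth-order example that is bounded on $L^\infty$ but not on $L^1$.

## 1. Introduction

Let $m,n\ge1$ be integers, $H_0=(-\Delta)^m$ on $\mathbb R^n$, and $H=H_0+V$. Throughout, $V$ is real and
$$|V(x)|\lesssim\langle x\rangle^{-\beta},\qquad \beta\ge\beta_0(m,n).$$
The finite number $\beta_0$ is fixed in §2. We do not optimize it, and it is larger than the exponents in the works cited below.

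Let $W_\pm=\operatorname{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}$. Since $W_+f=\overline{W_-\bar f}$, we consider only $W=W_-$. Let $\lambda_0=\lambda_0(V)>0$ be small. Let $\chi\in C_c^\infty([0,\lambda_0))$ satisfy $0\le\chi\le1$ and $\chi=1$ near $0$. With $D=-i\nabla$, put
$$\mathcal W=W\chi(|D|).$$
"Bounded on $L^p$" means that $\|\mathcal Wf\|_p\lesssim\|f\|_p$ for Schwartz $f$.

### 1.1. Previous results

For $m=1$ the $L^p$ theory was begun by Yajima. Its last endpoint cases were settled by Huang–Yao [HY] and Cheng–Miao–Yao [CMY1, CMY2]. For $m\ge2$, following the fourth-order works [GG, GY, MWY], the best known results are these.

* **Regular threshold, $n>2m$.** Erdoğan–Green [EG] proved boundedness for $1\le p\le\infty$.
* **Eigenvalue without resonance, $n>2m$.** Suppose all moments of $V\psi$ of order less than $k_0$ vanish for all zero-energy eigenfunctions $\psi$. Erdoğan–Green–LaMaster [EGL] proved boundedness for $1\le p<n/(2m-k_0)$ if $k_0\le 2m$, and for $1\le p\le\infty$ if $k_0=2m+1$. These are sufficient conditions.
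* **All threshold types, $n\le4m$.** Cheng–Soffer–Wu–Yao [CSWY1, CSWY2] found ranges of $p>1$ that are sharp for resonances, except at the endpoints. If zero is an eigenvalue, they obtain $1<p<2n/(n-1)$ for odd $n$ and $1<p\le2$ for even $n$. They prove sharpness in that case when a particular resonance is also present.
* **Endpoints, $n\le2m$.** The bounds for $p=1,\infty$ are expected to fail in general; see the remarks after the main theorems of [CSWY1, CSWY2]. Mizutani–Wan–Yao [MWY] proved such failure, and weak $(1,1)$ bounds, for $m=2$ and $n=1,3$.

This leaves open, in general, the critical exponents, the exact range in the presence of an eigenvalue, and both endpoints.

### 1.2. Results

A *zero mode* is a solution of $H\psi=0$ with $|\psi|\lesssim\langle x\rangle^{2m}$. It is *decaying* if it tends to $0$ at infinity. By Lemma 1 below, a decaying zero mode is either $O(|x|^{-n-1})$ or has a nonzero leading term that is homogeneous of degree $-\gamma(\psi)$, where $\gamma(\psi)\in\{1,\dots,n\}$. Put
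$$\mu=\max\big\{\min(\gamma(\psi),\,n-\gamma(\psi)):\ \psi\text{ a decaying zero mode},\ \psi\notin L^1\big\},$$
with $\mu=0$ if there is no such $\psi$.

**Theorem 1.** The operator $\mathcal W$ is of weak type $(1,1)$ and is bounded on $L^p$ for $1<p\le2$. For $2<p<\infty$, it is bounded on $L^p$ if and only if $\mu<n/p$.

Let $\phi(x,\eta)$ be the outgoing generalized eigenfunction of $H$, and put
$$\mathsf a(\xi,\eta)=|\eta|^{n-2m}\int e^{-i|\eta|\xi\cdot x}\,V(x)\phi(x,\eta)\,dx .$$
For $|\xi|=1$ this is a constant multiple of the kernel of $S-I$, where $S$ is the scattering matrix. Consider two conditions.

**(S)** $\displaystyle\int_0^{\lambda_0}\sup_{|\xi|=|\omega|=1}|\mathsf a(\xi,\lambda\omega)|\,\frac{d\lambda}{\lambda}<\infty$.

**(C)** For each $x$ there are numbers $a(x),b(x)$ such that $\phi(x,\eta)=a(x)+b(x)/\log|\eta|+O_x(\log^{-2}|\eta|)$ as $\eta\to0$.

Let $\check\chi$ be the inverse Fourier transform of $\chi(|\cdot|)$.

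**Theorem 2.** The operator $\mathcal W$ is bounded on $L^1$ if and only if (S) holds and the single function $W\check\chi$ is integrable. It is bounded on $L^\infty$ if and only if (S) and (C) hold.

Call a homogeneous polynomial $P$ of degree $k$ *attained* if some zero mode equals $P+o(|x|^k)$ at infinity. Call $H$ *transparent* if every homogeneous polynomial of degree at most $2m-n/2$ is attained.

**Theorem 3.**

**(a)** If $H$ is transparent, then $\mathcal W$ is bounded on $L^1$. It is then bounded on $L^\infty$ if and only if every decaying zero mode is integrable.

**(b)** Let $m\le2$, or let $n\ge4m-3$. If $H$ is not transparent, then $\mathcal W$ is unbounded on both $L^1$ and $L^\infty$.

**(c)** Let $n>2m$. Then $\mathcal W$ is bounded on $L^\infty$ if and only if $\int PV\psi\,dx=0$ for every decaying zero mode $\psi$ and every polynomial $P$ with $\deg P\le2m$ and $\Delta^mP=0$.

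Moreover, $H$ is transparent if and only if it has no *resonance*, that is, no decaying zero mode outside $L^2$. If there are resonances and their rates $\gamma$ take at most one even and one odd value, then $\mathcal W$ is unbounded on $L^1$.

**(d)** Let $n\le2m$. If zero is *regular*, meaning that no nonzero zero mode is $O(\langle x\rangle^{m-n/2})$, then $\mathcal W$ is unbounded on both $L^1$ and $L^\infty$. Unboundedness on $L^1$ holds whenever there is no nonzero bounded zero mode.

In particular, Theorems 1 and 3(a),(b) determine the exact range of $p$ for $\Delta^2+V$, in every dimension, from the zero modes alone.

Transparency is a precise version of a principle proposed in [CMY1]: endpoint bounds should go with $H$ and $H_0$ having the same threshold type. For $m=3$ it is no longer necessary.

**Theorem 4.** For $m=3$ and $n=1$ there is $V\in C_c^\infty(\mathbb R)$ such that $H$ is not transparent and $\mathcal W$ is bounded on $L^p$ exactly for $1<p\le\infty$.

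All unboundedness statements pass to $W_\pm$, because $\chi(|D|)$ is bounded on every $L^p$. The boundedness statements pass to $W_\pm$ whenever the high-energy part is bounded. In the absence of positive eigenvalues, this is known for $n>2m$ and $1\le p\le\infty$, with some smoothness of $V$ if $n\ge4m-1$ [EG]. It is also known for $n\le2m$ and $1<p<\infty$ [CSWY1, CSWY2]. We do not use these results.

### 1.3. Method

The guiding idea comes from [CMY2], with a precursor in [Y]. Modulo a bounded operator, the obstruction caused by an eigenvalue has finite rank and takes values in $\ker H$. Boundedness is then decided by the tails of the zero modes.

To use this for all $m$ and $n$, we avoid computing threshold expansions. A determinant argument, as in [Mu, MS, CD], shows only that an expansion exists. The isometry of $W$ then bounds its terms, and the orthogonality of $\operatorname{ran}W$ to $\ker H$ removes the finite-rank part. The separate treatment of $|\eta||x|\lesssim1$ and $|\eta||x|\gtrsim1$ is in the spirit of [GH]. The relevance of $S(0)=I$ in one dimension appears in [We].

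## 2. Preliminaries

### 2.1. Conventions

Put
$$s=2m,\quad \nu=s-\tfrac n2,\quad \eta=\lambda\omega\ (|\omega|=1),\quad L=\log\lambda,\quad r=\max(4,|x|),\quad t=\lambda r .$$
Write $e_\eta(x)=e^{ix\cdot\eta}$ and $x'=x/|x|$. Fix $\rho\in C_c^\infty([0,2))$ with $\rho=1$ on $[0,1]$. We take $\lambda_0\le1/4$ and decrease it finitely many times.

Fix a large integer $\ell=\ell(n)$, and set $J=3s+n+1$ and $N=J+n+2s$. Choose $\sigma$ sufficiently large in terms of these numbers, and put
$$X=\langle x\rangle^{-\sigma}L^\infty,\qquad \beta_0=2\sigma.$$
We write $A=\mathcal O(b)$ if $\lambda^{|\alpha|}\|\partial_\eta^\alpha A\|\lesssim b$ for $|\alpha|\le\ell$.

A *coefficient* with values in a Banach space is a finite sum of terms $c(L)Y(\omega)e$, where $c$ is rational, $Y$ is a polynomial and $e$ is a fixed vector. An *expansion to order $k$* is a formula
$$A=\sum_{j=j_0}^{k}\lambda^jA_j+\mathcal O(\lambda^{k+1/2})$$
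with coefficients $A_j$. These are unique. Each has a Laurent series $A_j=\sum_{d\le d_j}L^dA_{j,d}(\omega)$, and its vectors $e$ can be chosen in the span of the $A_{j,d}(\omega)$.

The *leading term* is the nonzero term $\lambda^jL^dA_{j,d}$ with least $j$ and then greatest $d$. It gives $A=\mathcal O(\lambda^j|L|^d)$. Thus a size bound for a function with an expansion implies the corresponding derivative bounds. When $n$ is odd, no logarithms will occur.

### 2.2. The free resolvent

The operator $R(\lambda)=(H_0-\lambda^s-i0)^{-1}$ is convolution with $R(\lambda;x)=\lambda^{n-s}G(\lambda x)$. With $\zeta=e^{i\pi/m}$, partial fractions give
$$R(\lambda)=\frac1{m\lambda^{s-2}}\sum_{k=0}^{m-1}\zeta^{2k}(-\Delta-\zeta^{2k}\lambda^2)^{-1},$$
where the term $k=0$ is outgoing. The standard expansions of Hankel functions yield two facts. First,
$$G(z)=\sum_{i\ge0}a_i|z|^{2i}+\sum_{i\ge1}c_i|z|^{is-n}[\log|z|].\tag{1}$$
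The logarithm is present exactly when $is-n$ is an even nonnegative integer. The first term of the second sum, denoted $E$, is a fundamental solution of $H_0$. We ignore logarithms when speaking of the degree of a term.

Second, for every polynomial $q$ and $|z|\ge1/2$,
$$q(D)G(z)=e^{i|z|}|z|^{-\frac{n-1}2}\big(\kappa\,q(z')+b_q(z)\big),\tag{2}$$
where $\kappa\ne0$ is constant and $b_q$ is a symbol of order $-1$.

For $k\ge0$, let $R^{(k)}$ be $R(\lambda;x)$ minus its terms containing $\lambda^j$ with $j\le k$. By (1) and (2),
$$\begin{aligned}R^{(k)}&=\mathcal O\big(\lambda^{k+3/4}|x|^{k+s-n+3/4}\langle x\rangle^{\ell+n}\big),\\ \partial_x^\alpha R^{(k)}&=\mathcal O\big(\lambda^{k+3/4}|x|^{k+s-n+3/4-|\alpha|}\big)\qquad(\lambda|x|\le3).\end{aligned}\tag{3}$$
The first size bound also holds for complex $\lambda$ in the sector $\Sigma=\{0\le\arg\lambda\le\pi/s\}$. Moreover,
$$R(\lambda;x)-E(x)=\sum_{0\le2i<2s-n}\lambda^{n-s+2i}(a_i+b_iL)|x|^{2i}+R^{(s-1)}(\lambda;x).\tag{4}$$

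For a kernel $g$, a function $f\in X$ and $|x|\ge4$, define the multipole remainder
$$T[g,f](x)=\int\Big(g(x-z)-\sum_{|\alpha|<J}\frac{(-z)^\alpha}{\alpha!}\partial^\alpha g(x)\Big)f(z)\,dz .$$
On $|z|\le|x|/2$ we estimate it by Taylor's formula. On $|z|>|x|/2$ we estimate its terms separately. Our kernels are locally integrable and have polynomial growth independent of $\sigma$. The second region therefore contributes a factor $|x|^{C-\sigma}$, with $C$ independent of $\sigma$.

We also use the following bound. If $|z|\le1$, $w\in D(H)$ and $(H-z)w=f\in X$, then
$$\|w\|_\infty\lesssim\|w\|_2+\|f\|_X.\tag{5}$$
To see this, iterate $w=(H_0+1)^{-1}(f+(1+z-V)w)$ using Young's inequality. The kernel of $(H_0+1)^{-1}$ lies in $L^1\cap L^{1+\delta}$ for some $\delta>0$.

Finally, $VE:f\mapsto V(E*f)$ is compact on $X$ by the Arzelà–Ascoli theorem and the decay of $V$.

### 2.3. Zero modes

**Lemma 1.** Let $\psi$ be a zero mode and $f=V\psi$. Let $q_i$ be the Taylor term of degree $i$ of $\hat f$ at $0$. There is a polynomial $P$ such that
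$$\psi=P-E*f=P-\sum_{i\le s}q_i(D)E+O(|x|^{-n-1}).\tag{6}$$
If $i<s$ and $q_i\neq0$, then $q_i(D)E$ is not a polynomial on $\mathbb R^n\setminus\{0\}$. If $\psi=P_k+o(|x|^k)$, where $k\ge0$ and $P_k$ is a homogeneous polynomial of degree $k$ or zero, then $\deg(P-P_k)<k$ and $q_i=0$ for $i\le s-n-k$.

*Proof.* The tempered distribution $\psi+E*f$ is annihilated by $H_0$, so it is a polynomial. The multipole expansion gives (6).

For $i<s$, the distribution $q_i(D)E$ is a locally integrable function. Since $H_0q_i(D)E=q_i(D)\delta$, it is not a polynomial unless $q_i=0$. It has degree $s-n-i$, so the last assertion follows by comparing the terms of each degree at least $k$ in (6). ∎

For a decaying mode we have $P=0$. Hence $\gamma(\psi)$ is well defined and $\gamma(\psi)\ge n-s$. Also $\psi\mapsto V\psi$ embeds the decaying modes in $\ker(I+VE)$, so they form a finite-dimensional space.

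By (5) and (6), the $L^2$ kernel of $H$ consists of the decaying modes that are integrable or have $\gamma>n/2$. Let $\Pi$ be the orthogonal projection onto this kernel.

## 3. Generalized eigenfunctions at low energy

**Lemma 2.** For small nonzero $\lambda\in\Sigma$, the operator $M(\lambda)=I+VR(\lambda)$ is invertible on $X$. For real $\lambda$, its inverse is $\mathcal O(\lambda^{-s})$ and has an expansion to order $N$. Moreover, $H$ has no nonzero eigenvalue near $0$.

*Proof.* On the ray $\arg\lambda=\pi/(2s)$ we have $M^{-1}=I-V(H-\lambda^s)^{-1}$. This is $O(|\lambda|^{-s})$ on $X$, by self-adjointness and (5). Put $M_*=M-VR^{(N+3s)}$. By (3), $M_*$ is invertible on this ray, with the same bound.

The operator $I+VE$ is an invertible operator plus one of finite rank. The polynomial kernels in (4) also give finite-rank operators. Hence
$$M_*=U(\lambda)+\iota\, C(\lambda).$$
Here $U$ is a polynomial in $(\lambda,\lambda L)$ with invertible constant term, $\iota$ is the inclusion of a fixed finite-dimensional subspace, and $C$ is a polynomial in $\lambda^{\pm1}$ and $L$.

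The operator $M_*$ is invertible exactly when the matrix $Z=I+CU^{-1}\iota$ is, and then
$$M_*^{-1}=U^{-1}-U^{-1}\iota Z^{-1}CU^{-1}.$$
The determinant of $Z$ is a power of $\lambda$ times a convergent power series in $(\lambda,\lambda L)$. It thus has the form $\sum_j\lambda^jd_j(L)$ with polynomials $d_j$. These are not all zero, by invertibility on the ray.

So $M_*$ is invertible for all small $\lambda\in\Sigma$. By Cramer's rule, $M_*^{-1}$ has expansions to all orders, uniformly in $\Sigma$. The bound on the ray forces the leading term to be $O(|\lambda|^{-s})$. A Neumann series now shows that $M$ is invertible, and that $M^{-1}-M_*^{-1}=\mathcal O(\lambda^{N+1})$ for real $\lambda$.

Suppose $Hw=\lambda^sw$ with $w\in L^2$ and $\lambda^s$ real, small and nonzero. Then $Vw\in X$ by (5), and $w=-R(\lambda)Vw$. For positive energy, this identity follows from the strong convergence $\epsilon(H_0-\lambda^s-i\epsilon)^{-1}\to0$. Thus $M(\lambda)Vw=0$, and so $w=0$. ∎

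Define
$$F(\cdot,\eta)=M(\lambda)^{-1}Ve_\eta,\qquad \phi(\cdot,\eta)=e_\eta-R(\lambda)F(\cdot,\eta).$$
Then $F=V\phi$ and $H\phi=\lambda^s\phi$. In $X$, the function $F$ is $\mathcal O(\lambda^{-s})$ and has an expansion to order $N$.

We use the following standard facts of short-range scattering theory [A; H, Ch. XIV]. The operator $W$ is an isometry onto the absolutely continuous subspace of $H$, and it intertwines $H_0$ with $H$. There is no singular continuous spectrum. For $\hat f\in C_c^\infty(\{0<|\eta|<\lambda_0\})$,
$$Wf(x)=(2\pi)^{-n}\int\phi(x,\eta)\hat f(\eta)\,d\eta.\tag{7}$$
With $\theta(u)=\chi(|u|^{1/s})^2$, these facts and Lemma 2 give
$$\Pi\mathcal W=0,\qquad\theta(H)=\Pi+\mathcal W\mathcal W^*.\tag{8}$$

Let $\tau$ be the Taylor polynomial of $\mathsf a$ in $\xi$:
$$\tau(\xi,\eta)=\sum_{|\alpha|<J}\frac{(-i\xi)^\alpha}{\alpha!}\,\lambda^{n-s+|\alpha|}\int z^\alpha F(z,\eta)\,dz.\tag{9}$$
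Then $\mathsf a-\tau=O(\lambda)$, locally uniformly in $\xi$. The next lemma replaces the usual classification of resonances.

**Lemma 3.** The coefficients of the polynomial $\tau$ are $\mathcal O(1)$.

*Proof.* Suppose that the leading term $\lambda^jL^dq(\xi,\omega)$ of $\tau$ is unbounded as $\lambda\to0$. Take $h\in C_c^\infty(\{1<|\eta|<2\})$ and put $\hat f_\epsilon(\eta)=\epsilon^{-n/2}h(\eta/\epsilon)$. For $3<|\xi|<4$, formula (7) gives
$$\epsilon^{n/2}\widehat{Wf_\epsilon}(\epsilon\xi)=-(2\pi)^{-n}\int\frac{|\eta|^{s-n}\,\mathsf a(\xi/|\eta|,\epsilon\eta)}{|\xi|^s-|\eta|^s}\,h(\eta)\,d\eta .$$
The left side is bounded in $L^2_\xi$, because $W$ is an isometry. Divide by $\epsilon^j(\log\epsilon)^d$ and let $\epsilon\to0$. We obtain
$$\int\frac{|\eta|^{s-n+j}\,q(\xi/|\eta|,\eta/|\eta|)}{|\xi|^s-|\eta|^s}\,h(\eta)\,d\eta=0$$
for all such $h$ and $\xi$. Since $q$ is a polynomial in $\xi$, this forces $q=0$, a contradiction. ∎

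Write $\tau^i$ for the coefficient of $\lambda^i$ in $\tau$. By Lemma 3, only $i\ge0$ occur, and
$$\tau^0=\tau_0(\xi,\omega)+\tau_1(\xi,\omega)L^{-1}+\mathcal O(L^{-2}).$$
Consequently
$$\text{(S)}\iff \tau_0=\tau_1=0\ \text{ whenever }|\xi|=|\omega|=1.\tag{10}$$

For $z\ne0$, define the model eigenfunction and expand it using (1):
$$\Phi(z)=e^{i\omega\cdot z}-\tau^0(D)G(z)=\sum_j\big(A_j(z)+B_j(z)\log|z|\big).$$
Here $A_j$ and $B_j$ are homogeneous of degree $j$, and $B_j$ is a polynomial, so $B_j=0$ for $j<0$. They are coefficients in $(L,\omega)$, with $A_{j,d}=B_{j,d}=0$ for $d>0$.

**Lemma 4.**

**(a)** The function $\phi$ has an expansion to order $s$, with values in the continuous functions that are $O(\langle x\rangle^\sigma)$. Its norm, and $\|F\|_X$, are $O(\lambda^{-n/2}/|L|)$. As polynomials in $\xi$, $\deg\tau^0\le\nu$ and $\deg\tau_0<\nu$.

**(b)** For $|x|\ge4$ and $-n/2\le j\le s$,
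$$\phi_j=A_j(x)+B_j(x)(L+\log|x|)+\phi_j^\flat,$$
where $\phi_j^\flat$ is a coefficient with values in the functions that are $O(|x|^{j-1/2})$. In particular,
$$\phi_{j,d}=A_{j,d}+B_{j,d-1}+B_{j,d}\log|x|+O(|x|^{j-1/2}).\tag{11}$$

**(c)** We have $H\phi_{j,d}=\phi_{j-s,d}$. The function $\phi_{j,d}(\omega,\cdot)$ is a zero mode if $j<\max(0,\nu)$, or if $j=\nu$ and $d\ge0$.

**(d)** For $|x|\ge4$,
$$\phi=\Phi(\lambda x)+\sum_{-n/2\le j\le0}\lambda^j\phi_j^\flat+\mathcal O(\lambda^{1/2})\qquad(t\le2),\tag{12}$$
$$\phi=\Phi(\lambda x)+e^{it}\,\mathcal O\big(\lambda^{1/2}t^{-(n-1)/2}\big)\qquad(t\ge1).\tag{13}$$

*Proof.* (a) Multiply the expansions of $R(\lambda)$ and $F$. By (7) and $L^2$ boundedness, $\int\phi(x,\eta)g(x)\,dx$ is square integrable near $\eta=0$ for every $g\in C_c^\infty$. Hence the leading term of $\phi$ has $j>-n/2$, or $j=-n/2$ and $d\le-1$. This bounds $\phi$ and $F=V\phi$. The coefficient of $\xi^\alpha$ in (9) is therefore $O(\lambda^{|\alpha|-\nu}/|L|)$, which gives the degree bounds. It follows that $\phi_j=A_j=0$ for $j<-n/2$.

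(b) and (d). By (9),
$$R(\lambda)F(x)=(\tau(D)G)(\lambda x)+\mathcal E,\qquad \mathcal E=T[R(\lambda;\cdot),F].$$

First let $t\le2$, and write $R=\sum_{j\le2s}\lambda^jg_j+R^{(2s)}$. Each $g_j$ has degree at most $3s-1$, so $T[g_j,f]=O(|x|^{-n-1}\|f\|_X)$, up to a factor $L$. By (3), $T[R^{(2s)},F]=\mathcal O(\lambda^{s+3/4})$. Hence $\mathcal E$ has an expansion to order $s$, with uniform remainder, whose coefficients take values in the functions that are $O(|x|^{-n-1})$.

Next expand $\tau$ to order $J+n+s$. Its remainder contributes $\mathcal O(\lambda^{s+1})$, because $\partial^\alpha G(z)=O(|z|^{-n-|\alpha|})$ for $|z|\le 2$. The term $\tau^0$, together with $e_\eta$, gives $\Phi(\lambda x)$.

For $i\ge1$, the term of degree $h$ in $\lambda^i(\tau^i(D)G)(\lambda x)$ contributes to the coefficient of $\lambda^{i+h}$ a function of growth $O(|x|^h\log|x|)$. Uniqueness of the expansion at fixed $x$ proves (b). The terms with $h>-i$ sum to
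$$\mathcal O(\lambda^i|L|^Ct^{3/4-i})=\mathcal O(\lambda^{1/2}).$$
This proves (12).

Now let $t\ge1$. Since $\tau-\tau^0=\mathcal O(\lambda^{1/2})$, its contribution satisfies (13) by (2). For $|z|\le r/2$, the Taylor remainder in $\mathcal E$ is an average of terms
$$\lambda^{n-s+J}z^\alpha(\partial^\alpha G)(\lambda(x-\vartheta z)),\qquad|\alpha|=J,\quad 0\le\vartheta\le1 .$$
We have $e^{i\lambda(|x-\vartheta z|-r)}=\mathcal O(\langle z\rangle^\ell)$. So this part of $\mathcal E$ is $e^{it}\mathcal O(\lambda^{n-2s+J}t^{-(n-1)/2})$. The region $|z|>r/2$ gives $e^{it}\mathcal O(\lambda^{-C}r^{C-\sigma})$, which suffices since $r^{-1}\le\lambda$. This proves (13).

(c) Compare coefficients in $H\phi=\lambda^s\phi$. If $j<\nu$, or if $j=\nu$ and $d\ge0$, then $\phi_{j-s,d}=0$ by (a). This covers $j<0$ when $n\le s$. When $n>s$ we have $R(\lambda)=O(1)$, so $\phi=O(\lambda^{-s})$, which again covers $j<0$. The growth bound follows from (11). ∎

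## 4. The kernel

By Lemma 4(a) and density, $\mathcal W$ has the continuous kernel
$$K(x,y)=(2\pi)^{-n}\int\phi(x,\eta)\chi(\lambda)e^{-iy\cdot\eta}\,d\eta,$$
and $K(\cdot,0)=W\check\chi$. Call a kernel *admissible* if its absolute integrals in $x$ and in $y$ are uniformly bounded.

For $-n<\delta<1$ put $w_\delta(x,y)=r^\delta(r+|y|)^{-n-\delta}$. Then
$$w_\delta\lesssim r^{-n}\ \text{ for }|y|\le2r,\qquad \sup_y\int_{r\le2|y|}w_\delta\,dx<\infty.\tag{14}$$
So $w_\delta$ is of weak type $(1,1)$.

It is also bounded on $L^p$ if $1<p\le\infty$ and $\delta>-n/p$. Indeed, the block $\langle x\rangle\sim2^a$, $\langle y\rangle\sim2^b$ has norm $O(2^{-(b-a)(\delta+n/p)})$ for $a\le b$, and $O(2^{-(a-b)/p'})$ for $a\ge b$.

Put
$$\Omega=\{|x|>4,\ r/2<|y|<2r\},\qquad h_k(u)=\int_0^\infty e^{i\lambda u}L^{-k}\chi(\lambda)\,d\lambda\quad(k=0,1).$$

**Proposition 5.** We have $K=K^\Delta+\sum_{-n/2\le j\le0}K_j+K^\sharp$, where
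$$K^\Delta=c\,1_\Omega\,(r|y|)^{-\frac{n-1}2}\sum_{k=0,1}\tau_k(x',y')\,h_k(r-|y|),\qquad c\ne0,$$
$$K_j=(2\pi)^{-n}\int\rho(\lambda r)\chi(\lambda)\,\lambda^j\phi_j\,e^{-iy\cdot\eta}\,d\eta .$$
For $0<\epsilon<1/2$, $|K_j|\lesssim w_{j-\epsilon}$. The kernel $K^\sharp$ is an admissible kernel plus $O(w_{1/2})$. Moreover,
$$|\nabla_yK(x,y)|\lesssim r^{-n-1}\qquad(|y|\le r/2).\tag{15}$$
If $\tau^0=0$, then $K(\cdot,0)\in L^1$.

*Proof.* Insert $1=\rho(t)+(1-\rho(t))$, and decompose into dyadic shells $\lambda\sim\Lambda$.

*The inner part.* For $t\le2$, Lemma 4 gives
$$\phi=\sum_{j\le0}\lambda^j\phi_j+\mathcal O(t^{1/2}),\qquad\lambda^j\phi_j=\mathcal O(t^{j-\epsilon}).$$
Here we used $r^{-1/2}|L|^C\lesssim t^{-\epsilon}$. For $|x|\le4$, part (a) suffices.

An amplitude $\mathcal O(t^\delta)$ supported in $t\le2$ has Fourier transform bounded by
$$\sum_{\Lambda\lesssim1/r}\Lambda^n(\Lambda r)^\delta\langle\Lambda y\rangle^{-n-1}\lesssim w_\delta .$$
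The gradient of this transform is $O(r^{-n-1})$. This proves the required bounds for the inner part.

*The outer part.* Here $r=|x|>4$. By (2) and (13), $\phi=e_\eta-e^{it}t^{-(n-1)/2}b$, where
$$b=\kappa\big(\tau_0(x',\omega)+\tau_1(x',\omega)/L\big)+\mathcal O(L^{-2}+t^{-1}).$$
The term $e_\eta$ gives the admissible kernel $\check\chi(x-y)$, minus the transform of a smooth bump of scale $1/r$. The latter is $O(w_{1/2})$, and both satisfy (15).

The other term has phase $\lambda r-y\cdot\eta$. Outside $\Omega$, the gradient of this phase has size comparable to $r+|y|$. Integration by parts bounds each shell by $\Lambda^n(\Lambda(r+|y|))^{-n-2}$, with an extra factor $\Lambda$ for $\nabla_y$. Summing over $\Lambda\gtrsim1/r$ gives $O(w_{1/2})$ and (15).

On $\Omega$, stationary phase on the sphere gives
$$\int e^{-i\lambda y\cdot\omega}b\,d\omega=(\lambda|y|)^{-\frac{n-1}2}\sum_\pm e^{\mp i\lambda|y|}\big(\kappa_\pm b|_{\omega=\pm y'}+O(t^{-1})\big),\qquad\kappa_\pm\neq0.$$
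The error bound persists after two applications of $\lambda\partial_\lambda$. For $n=1$ the formula is exact.

The phase $\lambda(r+|y|)$ contributes $O(r^{-n})$. For the phase $\lambda(r-|y|)$, the terms $\tau_0$ and $\tau_1/L$ give $K^\Delta$, since removing the factor $1-\rho(t)$ costs $O(r^{-n})$. The errors are bounded by
$$1_\Omega\, r^{1-n}\sum_{1/r\lesssim\Lambda\le1/2}\Lambda\,\langle\Lambda(r-|y|)\rangle^{-2}\big(\log^{-2}\Lambda+(\Lambda r)^{-1}\big).$$
This is admissible: $r\sim|y|$ on $\Omega$, the function $\Lambda\langle\Lambda u\rangle^{-2}$ has bounded integral in $u$, and the last factor is uniformly summable.

*The case $\tau^0=0$.* By (12),
$$|\phi-e_\eta|\lesssim r^{-1/2}|L|^Ct^{-n/2}\qquad(t\le2,\ |x|\ge4).$$
By (13), $b=\mathcal O(\lambda^{1/2})$ for $t\ge1$. Integrating the first bound, and integrating by parts as above in the outer part, gives $K(x,0)-\check\chi(x)=O(r^{-n-1/4})$. ∎

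**Lemma 6.** The kernel $K^\Delta$ is of weak type $(1,1)$ and is bounded on $L^p$ for $1<p<\infty$. If (S) holds, it vanishes. If (S) fails, then
$$\sup_y\int|K^\Delta|\,dx=\sup_x\int|K^\Delta|\,dy=\infty.$$

*Proof.* Each $h_k$ is the kernel of a one-dimensional Mikhlin multiplier, and $|h_k(u)|\lesssim\langle u\rangle^{-1}$. Each $\tau_k(x',y')$ is a finite sum of products of bounded functions of $x'$ and of $y'$.

For $2^a\le r<2^{a+1}$, replace the condition $r/2<|y|<2r$ by $2^{a-1}<|y|<2^{a+2}$. The error is $O(r^{-n})1_{r\sim|y|}$, which is admissible. On these annuli the radial weights are comparable to constants. The one-dimensional weak and strong bounds therefore apply uniformly in $a$, and they sum by bounded overlap.

As $u\to+\infty$, we have $h_0(u)=i/u+O(u^{-2})$. Dyadic integration by parts gives
$$h_1(u)+\frac{h_0(u)}{\log u}=\int_0^\infty e^{i\lambda u}\chi(\lambda)\frac{\log(\lambda u)}{L\log u}\,d\lambda=O\Big(\frac1{u\log^2u}\Big).$$
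If (S) fails, (10) now shows that $|\tau_0h_0(u)+\tau_1h_1(u)|\gtrsim1/(u\log u)$ for large $u$, on a nonempty open set of pairs $(x',y')$. Integrating in polar coordinates proves both divergences. ∎

## 5. Proof of Theorem 1

Proposition 5, (14) and Lemma 6 give weak type $(1,1)$. Interpolation with $L^2$ gives boundedness for $1<p\le2$.

Let $2<p<\infty$. The condition $\mu<n/p$ says that
$$\text{no decaying zero mode has }\ n/p\le\gamma\le n/p'.\tag{16}$$

**Sufficiency.** Assume (16). Every zero-energy eigenfunction then lies in $L^{p'}\cap L^\infty$, so $\Pi$ is bounded on $L^p$. All terms in Proposition 5 are bounded on $L^p$, except possibly the $K_j$ with $j\le-n/p$.

For such $j$, Lemma 4 writes $\phi_j$ as a finite sum of terms $c(L)Y(\omega)\psi(x)$, where $\psi$ is a zero mode that is $O(|x|^j)$. By (16), $|\psi|\lesssim r^{-n/p'}$, so $\psi$ is an eigenfunction.

Remove the cutoff $\rho(\lambda r)$ from the corresponding term of $K_j$. Since $j\ge-n/2$, the error kernel has $L^{p'}_y$ norm at most
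$$C|\psi(x)|\sum_{1/r\lesssim\Lambda\le1}\Lambda^{j+n/p-\epsilon}\lesssim r^{-n/p'}\,r^{n/2-n/p+\epsilon}=r^{-n/2+\epsilon}.\tag{17}$$
This lies in $L^p_x$ for small $\epsilon$, so the error is bounded on $L^p$. Without the cutoff, the term has rank one and its range is spanned by $\psi$.

Thus, on Schwartz functions, $\mathcal W=\mathcal B+\mathcal F$, where $\mathcal B$ is bounded on $L^p$ and $\mathcal F$ takes values in $\ker H$. By (8),
$$\mathcal W=(I-\Pi)\mathcal W=(I-\Pi)\mathcal B,\tag{18}$$
which is bounded on $L^p$.

**Necessity for eigenfunctions.** We prove the following statement, including $p=\infty$ for later use:
$$\text{if }2<p\le\infty\text{ and }\mathcal W\text{ is bounded on }L^p\text{ and }L^{p'},\text{ then }\ker H\subset L^{p'}.\tag{19}$$

Let $g\in C_c^\infty$. The operator $\theta(H)$ preserves polynomially weighted $L^2$ spaces. This standard fact follows from the Helffer–Sjöstrand formula, because all iterated commutators of $H$ with the coordinates are $H$-bounded. Hence $\theta(H)g\in L^1\cap L^2$.

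By duality $\mathcal W^*g\in L^{p'}\cap L^2$, so $\mathcal W\mathcal W^*g\in L^{p'}$. Now (8) gives $\Pi g\in L^{p'}$. These functions exhaust the finite-dimensional space $\ker H$, which proves (19). In particular, boundedness on $L^p$ excludes $n/2<\gamma\le n/p'$.

**Necessity for the other decaying modes.** Suppose that $\mathcal W$ is bounded on $L^p$ and that $\psi$ has $n/p\le\gamma\le n/2$. Take $q=n/\gamma$ if $\gamma<n/2$, and otherwise take $q\in(2,p]$ close to $2$. Then $\mathcal W$ is bounded on $L^q$ and $|\psi|\lesssim r^{-n/q}$. Since $\gamma\ge n-s$, the number $a=n/2-n/q$ lies in $(0,s)$.

Put $\psi_\epsilon=\rho(\epsilon|x|)\psi$. We have $H\psi_\epsilon=[H_0,\rho(\epsilon|x|)]\psi$. Rescaled interior elliptic estimates on $|x|\sim1/\epsilon$ give
$$\|\psi_\epsilon\|_2\lesssim\epsilon^{-a},\qquad\|H\psi_\epsilon\|_2\lesssim\epsilon^{s-a}.$$
Let $g_\epsilon=W^*\psi_\epsilon$. By intertwining and Sobolev's inequality,
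$$\|g_\epsilon\|_q\lesssim\||D|^ag_\epsilon\|_2\le\|g_\epsilon\|_2^{1-a/s}\|H_0g_\epsilon\|_2^{a/s}\lesssim1,\qquad \|H_0g_\epsilon\|_2\to0.$$
Any weak $L^q$ limit of $g_\epsilon$ is annihilated by $H_0$, and hence is zero. So $\mathcal W\mathcal W^*\psi_\epsilon=\mathcal W\chi(|D|)g_\epsilon$ tends weakly to $0$ in $L^q$. Also
$$\|(1-\theta(H))\psi_\epsilon\|_2\lesssim\|H\psi_\epsilon\|_2\to0.$$
By (8), $\Pi\psi_\epsilon\to\psi$ in distributions. Since $\Pi$ has finite rank, $\psi\in L^2$. This contradicts $\gamma\le n/2$. ∎

## 6. Proof of Theorem 2

The kernel $K$ is continuous. So boundedness on $L^1$ is equivalent to $\sup_y\int|K|\,dx<\infty$, and boundedness on $L^\infty$ to $\sup_x\int|K|\,dy<\infty$.

The kernel $1_\Omega(K-K^\Delta)$ is admissible. By Lemma 6, either endpoint bound therefore implies (S). Assume (S) from now on, so that $K^\Delta=0$.

**The case $p=1$.** The condition $K(\cdot,0)\in L^1$ is clearly necessary. Conversely, (14) controls the region $r\le2|y|$. In the region $r>2|y|$, (15) gives
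$$|K(x,y)|\le|K(x,0)|+C|y|r^{-n-1}.$$
The last term has uniformly bounded integral over that region.

**Necessity of (C).** Fix $x$. If $K(x,\cdot)\in L^1$, then $\phi(x,\cdot)$ extends continuously to $\eta=0$. Its expansion must therefore have the form
$$\phi(x,\eta)=a+Y(\omega)/L+O(L^{-2}).$$
Let $Y_0$ be $Y$ minus its spherical mean. The truncated Calderón–Zygmund kernels $\overline{Y_0(\omega)}\lambda^{-n}1_{\epsilon<\lambda<\lambda_0}$ have uniformly bounded Fourier transforms. Their integrals against $\chi\phi(x,\cdot)$ are thus $O(\|K(x,\cdot)\|_1)$.

These integrals also equal $-\|Y_0\|_2^2\log|\log\epsilon|+O(1)$. Hence $Y_0=0$, which is (C). This is a dual form of the shrinking Fourier hole test in [CMY2].

**Sufficiency of (C).** By (C), $\phi_j=0$ for $j<0$, and
$$\phi_0=a(x)+b(x)/L+\tilde\phi.$$
Lemma 4(b) gives $b=O(\log r)$ and $\tilde\phi=\mathcal O(L^{-2}\log r)$. Since $\phi_{0,1}=0$, formula (11) gives $B_{0,0}=0$, so $a$ is bounded.

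Only $K_0$ needs to be estimated. The term $a$ contributes $O(1)$ to its $L^1_y$ norm. With $L_k=-\log(2^kr)$, the term $\tilde\phi$ contributes at most $C\log r\sum_{k\ge0}L_k^{-2}\lesssim1$.

For the middle term, put $\rho_k=\rho(2^kr\lambda)$. Summation by parts gives
$$\frac{\rho_0}L=\frac{\rho_0}{L_0}+\sum_{k\ge1}\rho_k\Big(\frac1{L_k}-\frac1{L_{k-1}}\Big)+\sum_{k\ge0}(\rho_k-\rho_{k+1})\Big(\frac1L-\frac1{L_k}\Big).$$
The Fourier transform of the $k$th term of either sum has $L^1$ norm $O(L_k^{-2})$. Thus the transform of $\chi\rho_0/L$ has $L^1$ norm $O(1/\log r)$. This compensates the growth of $b$. ∎

## 7. Proof of Theorem 3

The following lemma connects $\tau^0$ with the zero modes.

**Lemma 7.** If a homogeneous polynomial $P_k$ of degree $k\le\nu$ is attained, then $(\tau^0(D)P_k)(0)=0$ identically in $(L,\omega)$. Moreover,
$$H\text{ is transparent}\iff\tau^0=0\iff\tau_0=\tau_1=0\text{ as polynomials in }\xi.$$

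*Proof.* Let $\psi=P-E*f$ attain $P_k$, where $f=V\psi$. The identity $\int F\psi=\int f\phi$ becomes
$$\int FP=\hat f(-\eta)-\iint f(x)\,\big(R(\lambda;x-z)-E(x-z)\big)\,F(z,\eta)\,dx\,dz .$$
By Lemma 1, the moments of $f$ of order at most $s-n-k$ vanish. Hence $\hat f(-\eta)=O(\lambda^{s-n-k+1})$.

Insert (4) and expand its polynomials into monomials $x^{\alpha'}z^\alpha$. By Lemma 3, such a monomial contributes $O(\lambda^{|\alpha'|}|L|)$. It contributes zero unless $|\alpha'|\ge s-n-k+1$. The remainder $R^{(s-1)}$ contributes $O(\lambda^{s-1/4-n/2})$, by Lemma 4(a). Therefore
$$\lambda^{n-s+k}\int FP=O(\lambda^{1/4}).$$
The lower-degree part $P-P_k$ contributes $O(\lambda)$ to the left side, by Lemma 3. By (9),
$$(\tau(D)P_k)(0)=(-1)^k\lambda^{n-s+k}\int FP_k.$$
This proves the first assertion. Since $\deg\tau^0\le\nu$, transparency implies $\tau^0=0$.

Conversely, suppose $\tau_0=\tau_1=0$. For $0\le k\le\nu$, formula (11) shows that the zero mode $\phi_{k,0}$ attains $(i\omega\cdot x)^k/k!$. These polynomials span the homogeneous polynomials of degree $k$. ∎

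### Part (a)

By Lemma 7, $\tau^0=0$. Proposition 5, (10) and Theorem 2 give boundedness on $L^1$.

Suppose $\mathcal W$ is also bounded on $L^\infty$. Interpolation and Theorem 1 give $\mu=0$, so all decaying modes are eigenfunctions. By (19) they are integrable.

Conversely, suppose that all decaying modes are integrable. By Theorem 1, $\mathcal W^*g\in L^{p'}$ for all $g\in C_c^\infty$ and $2\le p<\infty$. By Hausdorff–Young, $\chi\int\phi\bar g\,dx\in L^p_\eta$ for all such $p$. Hence $\phi_j=0$ for $j<0$, and every $\phi_{0,d}$ is a zero mode by Lemma 4(c).

By (11), $\phi_{0,0}$ tends to $1$ at infinity and the other $\phi_{0,d}$ tend to $0$. Thus $\phi_0$ is a fixed bounded function plus finitely many terms $c(L)Y(\omega)\psi(x)$, where each $\psi$ is an eigenfunction that is $O(r^{-n-1})$.

The fixed bounded function contributes $O(w_{1/2})$ to $K_0$. As in (17), removing $\rho(\lambda r)$ from the other terms costs $O(r^{-n-1+\epsilon})$ in $L^1_y$. Since $\Pi$ is bounded on $L^\infty$, the argument (18) proves boundedness on $L^\infty$.

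### Part (b)

By Theorem 2 and Lemma 7, it suffices to show that (S) implies $\tau_0=\tau_1=0$. By (10), condition (S) gives
$$\tau_k=(|\xi|^2-1)Q_k(\xi,\omega),\qquad \deg Q_0<\nu-2,\quad\deg Q_1\le\nu-2.\tag{20}$$
This settles $\nu<2$, that is, $n\ge4m-3$.

It remains to treat $m=2$ and $n\le4$. In this case $\tau_k(D)G=Q_k(D)\mathcal Y$, where $\mathcal Y$ is the kernel of $(1-\Delta)^{-1}$.

**Dimensions $2,3,4$.** For each $\omega$ we find an entire function $\Psi$ with $(1-\Delta)\Psi=2e^{i\omega\cdot z}$, all of whose Taylor terms of degree $d$ or $d+2$ are attained for $0\le d\le\nu-2$.

For $n=3$, $Q_1=0$ and $Q_0$ is constant in $\xi$. Since $\mathcal Y=e^{-|z|}/(4\pi|z|)$, the terms of degrees $0$ and $2$ in $\Phi$ are those of
$$\Psi=e^{i\omega\cdot z}+Q_0\frac{\sinh|z|}{4\pi|z|}.$$
They are attained by $\phi_0$ and $\phi_2$.

For $n=2,4$, let $\mathcal I$ be the coefficient of $\log|z|$ in $\mathcal Y$. It is entire, $(1-\Delta)\mathcal I=0$, and $\mathcal I(0)\ne0$. We first show that $Q_0=0$. For $n=4$ this follows from (20).

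For $n=2$, $Q_0$ is constant in $\xi$, and the zero mode $\phi_{0,1}$ tends to $-Q_0\mathcal I(0)$. If $Q_0\not\equiv0$, the constant $1$ is attained. Lemma 7 then gives $0=\tau_0(0,\omega)=-Q_0$, a contradiction.

With $Q_0=0$, formula (11) shows that for $0\le k\le\nu$ the zero mode $\phi_{k,0}$ attains the term of degree $k$ in
$$\Psi=e^{i\omega\cdot z}-Q_1(D,\omega)\mathcal I .$$

Now fix a unit vector $\omega_*$. Let $q$ be a homogeneous component of $Q_0(\cdot,\omega_*)$ if $n=3$, or of $Q_1(\cdot,\omega_*)$ if $n=2,4$. Its degree satisfies $d\le\nu-2\le1$. The components of degrees $d$ and $d+2$ of the corresponding $\tau_k(\cdot,\omega_*)$ are $-q$ and $|\xi|^2q$. Lemma 7 gives
$$q(D)\Psi(0)=q(D)\Delta\Psi(0)=0.$$
Subtracting, $2q(\omega)=0$ for every $\omega$. So $q=0$.

**Dimension $1$.** Here $Q_1=0$, $\deg Q_0\le1$ and $\mathcal Y=e^{-|z|}/2$. Thus $\Phi=e^{i\omega z}+b_\pm e^{-|z|}$ for $\pm z>0$, and we must show that $b_\pm=0$.

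The functions $\phi_0,\dots,\phi_3$ are zero modes. Integrate $\phi_k''''=-V\phi_k$ from $\pm\infty$ and use (11). At each end, $\phi_k$ is a polynomial of degree at most $k$, up to an error that is $O(|x|^{-4})$ with three derivatives. The $k$th derivative of this polynomial is $(i\omega)^k+(\mp1)^kb_\pm$.

For zero modes $u,v$, the bracket
$$[u,v]=u'''\bar v-u''\bar v'+u'\bar v''-u\bar v'''$$
is constant in $x$. At $\pm\infty$,
$$[\phi_3,\phi_0]+[\phi_1,\phi_2]=(-i\omega\mp b_\pm)(1+\bar b_\pm)+(i\omega\mp b_\pm)(-1+\bar b_\pm)=-2i\omega\mp2|b_\pm|^2 .$$
Equality of the two limits gives $b_+=b_-=0$.

### Part (c)

Let $n>s$. Then $f\mapsto-E*f$ identifies $\ker(I+VE)$ with the space $\mathcal N$ of decaying modes. The functionals $g\mapsto\int g\psi$, for $\psi\in\mathcal N$, annihilate the range of $I+VE$. Since the index is zero, they span its cokernel. Hence, for a polynomial $P$ with $\deg P<s$,
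$$\text{a zero mode }P-E*f\text{ as in (6) exists}\iff\int PV\psi=0\ \text{ for all }\psi\in\mathcal N.\tag{21}$$

Let $\mathcal K$ be the set of integers $k\le\nu$ that occur as the exact order of vanishing of $\widehat{V\psi}$ at $0$, for some $\psi\in\mathcal N$. By Lemma 1, the rates of the resonances are exactly the numbers $n-s+k$ with $k\in\mathcal K$.

If $k\in\mathcal K$, then (21) and Lemma 1 show that some homogeneous polynomial of degree $k$ is not attained.

If $0\le k\le\nu$ and $k\notin\mathcal K$, then on $\mathcal N$ every moment of $V\psi$ of order $k$ vanishes whenever all lower moments do. Each such moment is therefore a linear combination of the lower ones. So any homogeneous $P_k$ can be corrected by lower-degree terms to satisfy (21), and $P_k$ is attained.

Thus transparency is equivalent to $\mathcal K=\emptyset$. By Lemma 7, $\tau^0$ has homogeneous components only in the degrees belonging to $\mathcal K$.

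Suppose $\mathcal K$ is nonempty and has at most one element of each parity. A polynomial with components only in these degrees vanishes on the unit sphere only if it is zero. So (S) would imply transparency, which is impossible. Hence $\mathcal W$ is unbounded on $L^1$.

By Theorem 1, boundedness on $L^\infty$ excludes resonances. Together with (a), this shows that $\mathcal W$ is bounded on $L^\infty$ if and only if $\mathcal N\subset L^1$.

By (6), a mode $\psi\in\mathcal N$ is integrable exactly when $q_i=0$ for $i<s$ and $q_s(D)E$ is supported at the origin. The last condition means that $q_s$ is a multiple of $|\xi|^s$. Equivalently, $q_s(D)$ annihilates every homogeneous polynomial $P$ of degree $s$ with $\Delta^mP=0$. This is the stated moment condition.

### Part (d)

We first make an observation. Let $0\le k<\nu$ be an integer, and suppose that no nonzero zero mode is $O(\langle x\rangle^k)$. Then
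$$\phi_j=0\ \ (j<k),\qquad\phi_{k,d}=0\ \ (d\ge0).\tag{22}$$
Indeed, Lemma 4(c) and (11) give this directly for $j<k$, and for $j=k$ with $d\ge1$. Then $\phi_{k,1}=0$ forces $B_{k,0}=0$. So $\phi_{k,0}=O(\langle x\rangle^k)$, and it vanishes too.

**Regular threshold.** Apply (22) with $k=\lfloor m-n/2\rfloor$. For even $n$ we get $\|F\|_X\lesssim\lambda^k$, and $n-s=-2k$. For odd $n$ we get $\|F\|_X\lesssim\lambda^{k+1}$, and $n-s=-2k-1$. In both cases (9) gives $\deg\tau^0\le k$.

Let $n\ge2$, and suppose that (S) holds. Then the polynomials $Q_0,Q_1$ in (20) have degree at most $k-2$. Since $(|D|^2-1)G$ is radial, $\tau_0(D)G$ and $\tau_1(D)G$ contain no spherical harmonics of degree $k$. The polynomial $(i\omega\cdot x)^k$ does contain such harmonics. So (11) gives $\phi_{k,0}\ne0$, contradicting (22).

Let $n=1$, so that $k=m-1$. For $\omega=1$ and $z>0$,
$$\Phi(z)=\sum_{j=0}^{m-1}b_je^{i\zeta^jz},\qquad b_0=1-\kappa\tau_0(1,1).$$
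By (22) and (11), its first $m$ Taylor coefficients at $0^+$ vanish. The Vandermonde determinant gives $b_0=0$. Hence $\tau_0(1,1)\neq0$.

In all cases (S) fails, and Theorem 2 gives unboundedness at both endpoints.

**No bounded zero mode.** Apply (22) with $k=0$. Then $\phi_0=O(\log r/|L|)$, which is bounded for $t\le2$. By Lemma 4, $\phi$ is uniformly bounded, and $\phi(x,\eta)\to0$ as $\eta\to0$ for each $x$.

Put $g_\epsilon=\check\chi(\epsilon\,\cdot)$. The functions $Wg_\epsilon$ are uniformly bounded and tend to $0$ pointwise. If $W\check\chi$ were integrable, we would have
$$\langle\check\chi,g_\epsilon\rangle=\langle W\check\chi,Wg_\epsilon\rangle\longrightarrow0 .$$
The left side tends to $\check\chi(0)>0$. So $W\check\chi\notin L^1$, and $\mathcal W$ is unbounded on $L^1$. ∎

## 8. Proof of Theorem 4

Take a nonzero $h\in C_c^\infty(0,\infty)$ with $h\ge0$. For small $\epsilon>0$, let $V$ be the even function with
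$$V=\frac{\epsilon h^{(6)}}{x+\epsilon h}\qquad(x>0).$$
Zero modes solve $u^{(6)}=Vu$. For $0\le j\le5$, let $u_j$ be the solution equal to $x^j$ near $0$. For $x>0$,
$$u_j(x)=x^j+\frac1{120}\int_0^x(x-y)^5V(y)u_j(y)\,dy.\tag{23}$$
For large $x$ this is a polynomial whose coefficients differ from those of $x^j$ by $O(\epsilon)$.

**Odd zero modes.** We have $u_1=x+\epsilon h$ for $x>0$. For an odd solution $u$, the bracket $\sum_{k=0}^5(-1)^ku^{(5-k)}u_1^{(k)}$ is constant and vanishes at $0$. For large $x$ it equals $xu^{(5)}-u^{(4)}$, so $u$ has no $x^4$ term there.

Consequently the odd solutions have a basis attaining $x$, $x^3$ and $x^5$. No nonzero odd solution is bounded.

**Even zero modes.** We claim that no nonzero even solution is $O(\langle x\rangle^2)$. Put $M_{ij}=\int_0^\infty y^iVu_j\,dy$. By (23), it suffices to show that
$$\det\begin{pmatrix}M_{00}&M_{02}&M_{04}\\M_{20}&M_{22}&M_{24}\\M_{10}&M_{12}&M_{14}-24\end{pmatrix}\ne0 .$$
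Indeed, the three rows express the vanishing of the coefficients of $x^5$, $x^3$ and $x^4$.

We have $M_{ij}=\epsilon\int y^{i+j-1}h^{(6)}+O(\epsilon^2)$. Thus $M_{ij}=O(\epsilon^2)$ for $1\le i+j\le6$, while
$$M_{00}=720\,\epsilon\int y^{-7}h\,dy+O(\epsilon^2).$$
Let $g(x)=\int_0^xh$. On the support of $h$ we have $u_2=x^2+\epsilon(xh-6g)+O(\epsilon^2)$. Hence $u_2/u_1=x-6\epsilon g/x+O(\epsilon^2)$, and
$$M_{22}=-6\epsilon^2\int y\,g\,h^{(6)}\,dy+O(\epsilon^3)=-21\epsilon^2\int(h'')^2\,dy+O(\epsilon^3).$$
The determinant equals $-24M_{00}M_{22}+O(\epsilon^4)$. This is nonzero for small $\epsilon$, which proves the claim.

**The endpoints.** There is no nonzero bounded zero mode. So $H$ is not transparent, and $\mathcal W$ is unbounded on $L^1$ by Theorem 3(d). Condition (C) holds by (22) with $k=0$, since no logarithms occur.

It remains to verify (S). We have $\tau_1=0$ and $\deg\tau_0\le5$. Since $x,x^3,x^5$ are attained, Lemma 7 shows that $\tau_0$ is even in $\xi$. With $\zeta=e^{i\pi/3}$, the even part of $\Phi$ is
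$$\cos z+\sum_{k=0}^2b_ke^{i\zeta^k|z|},\qquad b_0=-\kappa\,\tau_0(1,\omega).$$
The even parts of $\phi_0,\phi_1,\phi_2$ are zero modes that are $O(\langle x\rangle^2)$, so they vanish. By (11),
$$1+b_0+b_1+b_2=0,\qquad b_0+\zeta b_1+\zeta^2b_2=0,\qquad1+b_0+\zeta^2b_1+\zeta^4b_2=0 .$$
This Vandermonde system has a unique solution. Since $\zeta^3=-1$, it is
$$b_0=0,\qquad b_1=\frac{\zeta}{1-\zeta},\qquad b_2=\frac1{\zeta-1}.$$
Thus $\tau_0(\pm1,\omega)=0$, and (S) holds. Theorem 2 gives boundedness on $L^\infty$. Theorem 1 gives boundedness for $1<p<\infty$. ∎
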